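\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}{Open Problem}

\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\cs}{\mathcal{S}}

\title{Linear intersecting hypergraphs exceeding\\
the bound in V\'azquez-\'Avila's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
V\'azquez-\'Avila conjectured that a linear intersecting $r$-uniform
hypergraph with $n$ vertices and $m$ edges has covering number
$\tau\le(n+m)/(r+1)$. We show that this is false for $r=21224$ and for
every sufficiently large $r$. In our examples for large $r$ the
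covering number exceeds the conjectured bound by a factor of at least
$1+(1-o(1))/\ln r$.

We also prove that, for large $r$, the factor is never more than
$1+21\ln\ln r/\ln r$. Among hypergraphs with at least $r\ln r$ edges,
the largest possible factor is $1+(1+o(1))/\ln r$.

\bigskip
Keywords: intersecting hypergraph; linear hypergraph; covering number;
Tuza constant; fractional matching.
\end{abstract}

\section{Introduction}

Throughout, $H$ is a hypergraph with $n$ vertices and $m\ge1$ edges.
It is {\it $r$-uniform} if all edges have size $r$, and we always take
$r\ge2$. It is {\it intersecting} if no two edges are disjoint, and
{\it linear} if no two edges share more than one vertex. A {\it cover}
is a set of vertices that meets all the edges, and the {\it covering
number} $\tau$ is the size of a smallest cover.

The problem of finding the least constant $c$ such that $\tau\le c(n+m)$
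in all $r$-uniform hypergraphs goes back to Tuza~\cite{tuza}. A single
edge shows that $c\ge1/(r+1)$. For $r\le3$ this is the answer
\cite{CM,tuza}, so that
\begin{equation}\label{e:bound}
(r+1)\tau\le n+m.
\end{equation}
For large $r$, Alon~\cite{alon} showed that the constant is
$(1+o(1))\ln r/r$. Henning and Yeo~\cite{HY} proved \eqref{e:bound}
for linear hypergraphs with $r=4$. They also showed that linearity is
not enough in general, since the constant for linear hypergraphs still
has order $\ln r/r$. V\'azquez-\'Avila proposed that the intersecting
case is different. His conjecture is listed as open in
\cite[Conjecture~8.6]{recent}.

\begin{conjecture}\label{cj:VA}
Every linear intersecting $r$-uniform hypergraph satisfies
\eqref{e:bound}.
\end{conjecture}

There are good reasons to expect this. Kahn~\cite{kahn2} showed that,
for fixed $c$, a linear intersecting $r$-uniform hypergraph with at
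most $cr$ edges has $\tau\le(c/(c+1)+o(1))r$. Together with a count of
vertices, this gives \eqref{e:bound} up to a factor of $1+o(1)$.
Moreover, the usual examples with large covering number, namely
projective planes and random sets of their lines \cite{EL,kahn1},
satisfy \eqref{e:bound} with no error term (see Remark~\ref{r:planes}).

Define $\lambda(r)$ to be the supremum of $(r+1)\tau/(n+m)$ over all
linear intersecting $r$-uniform hypergraphs. Thus $\lambda(r)/(r+1)$
is the Tuza constant of this class, and Conjecture~\ref{cj:VA} says
that $\lambda(r)=1$. We prove:

\begin{theorem}\label{t:main}
For all sufficiently large $r$,
\[
1+\frac{1-o(1)}{\ln r}\le\lambda(r)\le1+\frac{21\ln\ln r}{\ln r}.
\]
In particular, Conjecture~\ref{cj:VA} fails for all but finitely many $r$.
\end{theorem}

The closest earlier examples that we know are those of Alon,
Bollob\'as, Kim and Vu~\cite{ABKV}. In dual form, they found linear
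$r$-uniform hypergraphs with degrees of order $\ln r$ in which $\tau$
is well above $n/r$. Those hypergraphs are not required to be
intersecting. Here every two edges must meet exactly once, and we have
to control both $\tau$ and $n$ to within a relative error of
$o(1/\ln r)$.

In \S\ref{s:lower} we give a counterexample with $r=21224$ and then
prove the lower bound in Theorem~\ref{t:main}. In \S\ref{s:upper} we
prove the upper bound by rounding a fractional matching. We also show
that the lower bound is sharp among hypergraphs with at least $r\ln r$
edges. We have not been able to remove the factor $\ln\ln r$ in
general, and this is one of the open problems with which we end.

\section{How far can $\boldsymbol{\tau}$ exceed
$\boldsymbol{(n+m)/(r+1)}$?}\label{s:lower}

It is convenient to work with the dual hypergraph. An {\it $r$-space}
consists of $m$ {\it points} and a family of $n$ non-empty sets of
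points, called {\it blocks}, such that each point lies in exactly $r$
blocks and each pair of points lies in exactly one block. Blocks of
size $1$ may be repeated. Regarding blocks as vertices and points as
edges, $r$-spaces are the same as linear intersecting $r$-uniform
hypergraphs without isolated vertices. Isolated vertices only increase
$n$, so they can be ignored. From now on a {\it cover} is a family of
blocks whose union is the set of all points, and $\tau$ is the least
size of a cover.

Suppose that no block has more than $k$ points, and that $\cc$ is a
cover with $t$ blocks. We call $w=kt-m$ the {\it waste} of $\cc$. List
the blocks of $\cc$ in any order, and define the {\it loss} of a block
to be $k$ minus the number of its points that lie in no earlier block.

\begin{lemma}\label{l:waste}
The losses are non-negative and their sum is $w$. At most $w$ points
lie in more than one block of $\cc$.
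\end{lemma}

\begin{proof}
Each point is new in exactly one block, so the losses sum to $kt-m$.
A point lying in two or more blocks of $\cc$ contributes $1$ to the
loss of the second of them.
\end{proof}

A cover with small waste is therefore close to a partition. The next
lemma shows that random sets are very unlikely to have this property.

\begin{lemma}\label{l:random}
Let $X_1,\dots,X_b$ be sets of size $K$, and let $y_1,\dots,y_b$ be
integers with $0\le y_i\le pK$, where $p\le1$. Independently for each
$i$, let $Y_i$ be a uniformly random subset of $X_i$ of size $y_i$.
Let $U$ be a fixed set of size $u$, and let $j$ be an integer with
$0\le j\le u$. The probability that all but at most $j$ points of $U$
lie in exactly one of the $Y_i$ is at most
\[
(K+1)^b\binom{u}{j}e^{-(1-p)(u-j)}.
\]
\end{lemma}

\begin{proof}
Form $Z_i$ by keeping each point of $X_i$ with probability $p_i=y_i/K$,
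all choices being independent. The most likely value of $|Z_i|$ is
$y_i$. So with probability at least $(K+1)^{-b}$ we have $|Z_i|=y_i$
for every $i$, and conditional on this event the $Z_i$ are distributed
as the $Y_i$.

Fix a point $v$, let $I=\{i:v\in X_i\}$ and put
$\sigma=\sum_{i\in I}p_i$. The probability that $v$ lies in exactly
one of the $Z_i$ is
\[
\sum_{i\in I}p_i\prod_{l\in I\setminus\{i\}}(1-p_l)
\le\sigma e^{p-\sigma}\le e^{p-1}.
\]
These events are independent for different points $v$. The result
follows by summing over the subsets of $U$ of size $u-j$.
\end{proof}

Let $\Pi$ be a projective plane whose lines have $k$ points. It has
$K=k^2-k+1$ points and $K$ lines. To {\it plant} $\Pi$ on a set $X$ of
size $K$, called the {\it host}, we choose a uniformly random bijection
from the points of $\Pi$ to $X$ and take the images of the lines as
blocks. Different hosts receive independent bijections. This is a
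random form of the standard operation of breaking up the blocks of a
design \cite{wilson}. Independent random structures on the lines of a
geometry are also familiar in Ramsey theory; see, for example, Dudek
and R\"odl~\cite{DR}.

A planted block is specified by its {\it label}, which consists of the
host and the line of $\Pi$. The set of all labels does not depend on
the bijections. We use two properties of planting.
\begin{itemize}
\item Any two blocks on the same host meet. So in a listed cover, every
block other than the first on its host has loss at least $1$.
\item For a fixed set of labels on one host, the union of the
corresponding blocks is a uniformly random subset of the host, of a
size determined by the labels.
\end{itemize}
The first property stops an efficient cover from using only a few
hosts, and the second stops it from using many. We begin with a case
in which the calculation is short. Here and below we use the estimate
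$\sum_{i\le t}\binom Ni\le(eN/t)^t$ for $1\le t\le N$.

\begin{theorem}\label{t:example}
$\lambda(21224)>1$.
\end{theorem}

\begin{proof}
Let $\Pi$ have order $27$, so that $k=28$ and $K=757$. Since $757$ is
prime, there is an affine plane of order $757$. Plant $\Pi$ on each of
its lines. The result is an $r$-space with
\[
r=28\cdot758=21224,\qquad m=757^2=573049,\qquad n=758m.
\]
Put $t=\lfloor(n+m)/(r+1)\rfloor=20492$.

Suppose that there is a cover with at most $t$ blocks. Its waste is at
most $28t-m=727$. Keep only the first block of the cover on each host.
By Lemma~\ref{l:waste} this discards at most $727$ blocks, and at most
$727$ points were covered more than once. Hence all but at most
$j=29\cdot727=21083$ points lie in exactly one of the kept blocks.

There are at most $(en/t)^t$ choices for the labels of the kept
blocks. By Lemma~\ref{l:random}, the probability that $\tau\le t$ is
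at most
\[
\Big(\frac{758\,en}{t}\Big)^{t}\Big(\frac{em}{j}\Big)^{j}
e^{-(1-28/757)(m-j)}
<\exp(17.6\,t+4.31\,j-531000)<e^{-79000}.
\]
So for some choice of the bijections we have
$\tau\ge t+1>(n+m)/(r+1)$.
\end{proof}

To get a larger ratio we will take $k$ close to $\ln r$. To reach
every large $r$ we also need a more flexible system of hosts. It is
provided by the usual transversal design over a prime field.

\begin{lemma}\label{l:net}
Let $P$ be a prime, and let a set be partitioned into at most $P$
classes, each of size at most $P$. There is a family of $P^2$ subsets
(possibly empty or repeated) such that each of them meets each class
at most once, each point lies in exactly $P$ of them, and each pair of
points from different classes lies in exactly one of them. If all
classes have size $P$, then each subset meets every class.
\end{lemma}

\begin{proof}
Index the classes by distinct elements $i\in\F_P$, and identify class
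$i$ with a subset of $\{i\}\times\F_P$. Intersect the union of the
classes with each of the lines $y=\alpha x+\beta$, where
$\alpha,\beta\in\F_P$.
\end{proof}

The following result implies the lower bound in Theorem~\ref{t:main}.

\begin{theorem}\label{t:lower}
Let $0<\theta<1/10$. For every sufficiently large $r$ there is an
$r$-space with $m\ge r\ln r$ and
\[
\frac{(r+1)\tau}{n+m}\ge1+\frac{1-10\theta}{\ln r}.
\]
\end{theorem}

\begin{proof}
Write $L=\ln r$. Asymptotic notation refers to $r\to\infty$ with
$\theta$ fixed. Choose $k$ so that $k-1$ is an odd prime and
\[
(1+\theta)L\le k\le(1+2\theta)L.
\]
Let $\Pi$ be a projective plane of order $k-1$, and put $K=k^2-k+1$
and $s=k/2$. Next choose a prime $Q$ such that $d=r-kQ$ satisfies
\begin{equation}\label{e:d}
(1+\theta)Q/s\le d\le(1+2\theta)Q/s.
\end{equation}
This asks for a prime between $z=r/(k+(1+2\theta)/s)$ and
$r/(k+(1+\theta)/s)$. The length of that interval has order
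$z/\ln^2z$. It therefore contains a prime, by the prime number theorem
in the form $\pi(z)=\mathrm{li}(z)+O(z/\ln^4z)$.

\medskip\noindent
\textbf{Step 1:} \ \textit{The construction.}\smallskip

Take $m=KQ$ points, divided into $K$ {\it groups} of size $Q$. Since
$r\le(k+1)Q$, we have $m/r\ge k-2\ge L$. Applying Lemma~\ref{l:net} to
the groups gives $Q^2$ hosts of size $K$. Plant $\Pi$ on each of them,
and call the resulting $mQ$ blocks {\it large}. Each point lies in
$kQ$ large blocks. Two points lie in exactly one large block if they
are in different groups, and in none otherwise.

We now add {\it small} blocks, of size at most $s$, inside each group.
No randomness is involved. Let $P_1$ be the least prime that is at
least $Q/s$, and let $P_2$ be the least prime that is at least $P_1/s$.
Both are larger than $s$. Split the group into $s$ classes of size at
most $P_1$ and apply Lemma~\ref{l:net}. Split each class into at most
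$s$ subclasses of size at most $P_2$ and apply Lemma~\ref{l:net} again.
Take as blocks the non-empty sets so obtained, and also all pairs
within a subclass. Each pair in the group now lies in exactly one
small block. Each point lies in at most
$P_1+2P_2=(1+o(1))Q/s\le d$ small blocks. Add blocks of size $1$ until
every point lies in exactly $d$ small blocks. As $kQ+d=r$, we have an
$r$-space.

A small block $B$ satisfies $1/|B|\le1-(|B|-1)/s$. Summing over the
small blocks through a given point and using \eqref{e:d}, we get
\[
\sum_B\frac1{|B|}\le d-\frac{Q-1}{s}\le\frac{4\theta Q}{k}+1.
\]
Summing this over all points bounds the number of small blocks. Hence
$n+m\le m(Q+4\theta Q/k+2)$. Since $r>kQ$ and $k=o(Q)$, it follows that
\begin{equation}\label{e:size}
\frac{n+m}{r+1}\le\frac mk\Big(1+\frac{5\theta}{k}\Big).
\end{equation}

\medskip\noindent
\textbf{Step 2:} \ \textit{The structure of a cover with small waste.}\smallskip

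Suppose that $\cc$ is a cover whose waste satisfies
\begin{equation}\label{e:waste}
w\le(1-2\theta)m/k.
\end{equation}
In particular, $|\cc|\le2m/k$. Call a host {\it heavy} if it carries
more than $\sqrt k$ blocks of $\cc$, and {\it light} if it carries at
least one and at most $\sqrt k$. Let $\cc$ have $g$ small blocks, $h$
blocks on heavy hosts and $b$ blocks on light hosts. List the blocks
on light hosts last.

Every small block has loss at least $k/2$, and there are at most
$h/\sqrt k$ heavy hosts. So Lemma~\ref{l:waste} gives
\[
gk/2+(1-1/\sqrt k)h\le w.
\]
Thus $g\le2m/k^2$. Also, the number of points covered by the small
blocks and the blocks on heavy hosts is at most
\[
gk/2+kh\le\frac{kw}{1-1/\sqrt k}\le(1-\theta)m.
\]
Let $U$ be the set of remaining points, and let $u=|U|$. The total
loss of the blocks on light hosts is $kb-u$. Therefore
\begin{equation}\label{e:u}
u\ge\theta m\qquad\text{and}\qquad kb-m/k\le u\le kb.
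\end{equation}
For a light host $X$, let $Y_X$ be the union of the blocks of $\cc$ on
$X$. Then $|Y_X|\le pK$, where $p=k^{3/2}/K=o(1)$. By
Lemma~\ref{l:waste}, all but at most $j=\lfloor m/k\rfloor$ points of
$U$ lie in exactly one of the sets $Y_X$.

\medskip\noindent
\textbf{Step 3:} \ \textit{With high probability there is no such cover.}\smallskip

Regard each small block as its own label. The labels of $\cc$
determine $w$, $g$, $h$, $b$ and the heavy and light hosts. By Step~2
we need only consider sets of labels that satisfy \eqref{e:waste},
with $g\le2m/k^2$ and $\theta m/k\le b\le2m/k$. The error terms below
are uniform over these sets.

Fix such a set of labels, and reveal the bijections on the heavy
hosts. This determines $U$. If \eqref{e:u} fails then the labels do
not give a cover. Otherwise we apply Lemma~\ref{l:random} to the sets
$Y_X$, which are independent of the revealed bijections. Both
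$b\ln(K+1)$ and $\ln\binom mj$ are $O(m\ln k/k)$. So the probability
that the labels give a cover is at most
\begin{equation}\label{e:prob}
(K+1)^b\binom mj e^{-(1-p)(u-j)}\le e^{-kb+o(m)}.
\end{equation}

We next count the sets of labels with a given value of $b$. Recall
that $k>L$, and note that $\ln n$ and $\ln Q$ are $O(L)$.
\begin{itemize}
\item The small blocks can be chosen in at most
$(n+1)^{2m/k^2}=e^{o(m)}$ ways.
\item The heavy hosts can be chosen in at most
$(Q^2+1)^{2m/k^{3/2}}=e^{o(m)}$ ways.
\item Put $t=\lfloor2m/k\rfloor$. The heavy hosts carry at most $tK$
labels, of which we select at most $t$. This can be done in at most
$(eK)^t=e^{o(m)}$ ways.
\item The number of choices for the labels on light hosts is at most
\[
\binom{mQ}{b}\le\Big(\frac{ekQ}{\theta}\Big)^b
\le\Big(\frac{er}{\theta}\Big)^b=e^{bL+o(m)}.
\]
\end{itemize}
Now $k-L\ge\theta k/2$, so $(k-L)b\ge\theta^2m/2$. Multiplying by
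\eqref{e:prob} and summing over $b$, we find that a cover satisfying
\eqref{e:waste} exists with probability at most
$e^{-\theta^2m/2+o(m)}$.

Hence the bijections can be chosen so that
\[
\tau>\frac mk\Big(1+\frac{1-2\theta}{k}\Big).
\]
Comparing this with \eqref{e:size} gives
\[
\frac{(r+1)\tau}{n+m}\ge1+\frac{1-8\theta}{k}
\ge1+\frac{1-10\theta}{L}.\qedhere
\]
\end{proof}

\begin{remark}\label{r:planes}
{\rm Such examples cannot be found inside a projective plane. Let $H$
consist of $m\ge2r-1$ of the $N=r^2-r+1$ lines of a plane of order
$r-1$, and let $V$ be their union. If $m=N$ then \eqref{e:bound} is
immediate. Otherwise each of the other $N-m$ lines meets $V$ in a set
that meets every edge of $H$. Averaging over these lines and using
$n\le N$, we get
\[
\tau\le\frac{r(n-m)}{N-m}\le\frac{r(n+m)}{N+m}\le\frac{n+m}{r+1}.
\]}
\end{remark}

\section{Fractional matchings and the upper bound}\label{s:upper}

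In this section we consider an arbitrary $r$-space. The blocks through
a point contain every other point exactly once, so their average size
is
\[
\mu=1+(m-1)/r.
\]
For a block $B$ put $u_B=|B|/\mu$. We start by combining the counts of
blocks, incidences and pairs, as Aharoni, Bar\'at and
Wanless~\cite{ABW} do for intersecting hypergraphs of small maximum
degree.

\begin{lemma}\label{l:count}
We have $\sum_B(u_B^2-u_B+1)=n$ and $m\le\mu n/r$. If $\mu>1$ then
\begin{equation}\label{e:star}
\tau\le\Big(1+\frac1{\mu-1}\Big)\frac nr.
\end{equation}
\end{lemma}

\begin{proof}
Since $\sum|B|=rm$ and $\sum|B|^2=r\mu m$, we have
$\sum u_B=\sum u_B^2=rm/\mu$. This gives the first claim. The second
follows because $u\le u^2-u+1$ for all $u$. Finally, the blocks
through any point form a cover, so $\tau\le r<m/(\mu-1)$.
\end{proof}

When $\mu$ is small we need a better cover than this. An
{\it $(a,\delta)$-weighting} of a set $U$ of points is an assignment
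$x$ of non-negative weights to the non-empty subsets of $U$ such that:
\begin{itemize}
\item each set of positive weight has size at most $a$ and is
contained in a block;
\item the sets containing any given point of $U$ have total weight $1$;
\item the sets containing any two given points have total weight at
most $\delta$.
\end{itemize}
Thus $x$ is a fractional perfect matching by small subsets of blocks.
We write $|x|$ for the sum of all the weights.

\begin{lemma}\label{l:weights}
The set of all points has a $(\lceil2\mu\rceil,3/r)$-weighting $x$
with $|x|\le n/r$.
\end{lemma}

\begin{proof}
Let $a=\lceil2\mu\rceil\le3\mu$. If $|B|\le a$, give $B$ the weight
$u_B/r$. If $|B|>a$, divide the weight $|B|u_B/(ar)$ equally among the
subsets of $B$ of size $a$. Weights coming from different blocks are
added. In either case $B$ contributes $u_B/r$ at each of its points,
so every point receives total weight $1$. A pair of points lies in
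only one block, and receives weight at most $a/(\mu r)\le3/r$ from it.

The contribution of $B$ to $|x|$ is $u_B/r$ in the first case and at
most $u_B^2/(2r)$ in the second. Both are at most $(u_B^2-u_B+1)/r$,
so Lemma~\ref{l:count} gives $|x|\le n/r$.
\end{proof}

We turn this weighting into a cover using R\"odl's nibble
\cite{rodl}. Versions of the method that allow the size of the sets to
grow appear in \cite{ABKV} and \cite{FGKMT}. As in the latter, we
reweight each surviving set according to its probability of survival.
We prove the form that we need.

\begin{lemma}\label{l:nibble}
Let $x$ be an $(a,\delta)$-weighting of $U$, where $a\delta\le1$, and
let $0<\gamma\le1/a$. There are a random family $\cs$ of subsets of
blocks and a random $(a,e^{\gamma a}\delta)$-weighting $x'$ of
$U'=U\setminus\bigcup\cs$ such that
\[
\E|\cs|\le\gamma|x|,\qquad\E|U'|=e^{-\gamma}|U|,\qquad
\E|x'|\le e^{-\gamma}|x|+|U|\sqrt{5a\delta}.
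\]
\end{lemma}

\begin{proof}
Put each set $A$ into $\cs$ independently with probability
$1-e^{-\gamma x(A)}$. Let $c(A)$ be the total weight of the sets that
meet $A$. Then $A\subseteq U'$ with probability $e^{-\gamma c(A)}$.
Also $c(A)\le|A|$, with equality if $|A|=1$. The first two claims
follow.

Define $y(A)=x(A)e^{\gamma(c(A)-1)}$ if $A\subseteq U'$, and $y(A)=0$
otherwise. Then $y(A)\le e^{\gamma a}x(A)$ and
$\E\,y(A)=e^{-\gamma}x(A)$. For $v\in U$ let $D_v=\sum_{A\ni v}y(A)$,
so that $\E(D_v\mid v\in U')=1$. If $A$ and $A'$ are sets of positive
weight containing $v$, then
\[
\E\big(y(A)y(A')\mid v\in U'\big)=x(A)x(A')\,e^{\gamma(c(A,A')-1)},
\]
where $c(A,A')$ is the total weight of the sets meeting both $A$ and
$A'$. If $A\cap A'=\{v\}$ then $c(A,A')\le1+a^2\delta$, so the
exponential factor is at most $e^{a\delta}\le1+2a\delta$. The sum of
$x(A)x(A')$ over all other ordered pairs is at most $a\delta$, and for
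these the exponential factor is at most $e^{\gamma a}<3$. Hence the
conditional variance of $D_v$ is at most $5a\delta$, and
\[
\E\big(|D_v-1|\bigm| v\in U'\big)\le\sqrt{5a\delta}.
\]

We obtain $x'$ from $y$ by correcting the points $v\in U'$ one at a
time. If $D_v<1$, add $1-D_v$ to the weight of $\{v\}$. If $D_v>1$,
move a total weight of $D_v-1$ from sets $A$ containing $v$ to the
corresponding sets $A\setminus\{v\}$, discarding any weight moved to
the empty set. Neither operation changes the total at another point or
increases the total on a pair. The sum of all weights increases by at
most $|D_v-1|$. This proves the last claim.
\end{proof}

\begin{theorem}\label{t:upper}
Let $r$ be sufficiently large and put $L=\ln r$. If
$\mu\le L/(20\ln L)$ then
\[
\tau\le\Big(1+\frac{3\mu}{L^2}\Big)\frac nr.
\]
\end{theorem}

\begin{proof}
Let $a=\lceil2\mu\rceil$, $\gamma=L^{-2}$ and
$T=\lceil2L^2\ln L\rceil$. Starting from the weighting $x_0$ given by
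Lemma~\ref{l:weights}, apply Lemma~\ref{l:nibble} $T$ times. Its
hypotheses hold throughout. Indeed, $a\le L$ and
$\gamma aT\le9\mu\ln L\le0.45L$, so $\delta$ never exceeds
$3r^{-0.55}\le r^{-1/2}$.

Put $\eta=\sqrt{5L}\,r^{-1/4}$. The weighting $x_i$ obtained after $i$
steps satisfies
\[
\E|x_i|\le e^{-\gamma i}n/r+i\eta m.
\]
The expected number of points left at the end is
$e^{-\gamma T}m\le m/L^2$. We get a cover by taking one block for each
chosen set and one for each point that is left. Since
$\gamma/(1-e^{-\gamma})\le1+\gamma$ and $\gamma T^2\eta\le L^{-2}$, its
expected size is at most
\[
\sum_{i<T}\gamma\,\E|x_i|+\frac m{L^2}
\le\Big(1+\frac1{L^2}\Big)\frac nr+\frac{2m}{L^2}.
\]
The result follows from $m\le\mu n/r$ and $\mu\ge1$.
\end{proof}

We can now complete the proof of Theorem~\ref{t:main}. If
$\mu\le L/(20\ln L)$ then Theorem~\ref{t:upper} gives
$(r+1)\tau\le(1+o(1/L))n$. Otherwise \eqref{e:star} gives
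$(r+1)\tau\le(1+21\ln L/L)n$ for large $r$.

If $m\ge r\ln r$ then $\mu-1\ge L-1/r$. So \eqref{e:star} and
Theorem~\ref{t:lower} also yield:

\begin{corollary}\label{c:sharp}
Among linear intersecting $r$-uniform hypergraphs with at least
$r\ln r$ edges, the largest value of $(r+1)\tau/(n+m)$ is
$1+(1+o(1))/\ln r$.
\end{corollary}

By Theorem~\ref{t:upper} and Corollary~\ref{c:sharp}, only hypergraphs
with between about $r\ln r/(20\ln\ln r)$ and $r\ln r$ edges are
relevant to the following question.

\begin{problem}
Is it true that $\lambda(r)=1+(1+o(1))/\ln r$?
\end{problem}

The value of $r$ in Theorem~\ref{t:example} was chosen to keep the
calculation simple, and we do not expect it to be close to the least
possible.

\begin{problem}
What is the smallest $r$ for which $\lambda(r)>1$?
\end{problem}

\end{document}
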